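\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dd}{\textup{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\UA}{\operatorname{D}}

\numberwithin{equation}{section}

\begin{document}

\title[Submanifold-genericity from two-point correlations]{Submanifold-genericity from two-point correlations\\ and multiplicatively Dirichlet matrices}
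\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A25, 37A44, 11J13, 11K60}

\begin{abstract}
Bandi, Fregoli and Kleinbock proved an almost sure error bound for the averages of an $\R^d$-action over the dilates $tM$ of a compact $k$-dimensional submanifold. Their exponent approaches $-k/2$ when the action is exponentially mixing of all orders. We give a short proof which uses only correlations of two functions and yields the error $t^{-k/2+\delta}$ directly. Their applications to homogeneous spaces then follow without any theorem on multiple mixing or multiple equidistribution. The same moment bound gives their Khintchine-type theorem for uniform multiplicative Diophantine approximation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodic averages over dilated submanifolds}

Suppose that $\R^d$ acts measurably on a probability space $(X,\mu)$ and preserves $\mu$. Given a compact $k$-dimensional $\mathscr C^1$ submanifold $M\subset\R^d$, with or without boundary, and a real-valued function $\varphi$ on $X$, consider the averages
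$$A_t\varphi(x):=\frac1{t^k\vol_k(M)}\int_{tM}\varphi(a.x)\,\dd\vol_k(a).$$
For spheres, their almost everywhere convergence goes back to Jones and Lacey \cite{Jones,Lacey}. General submanifolds were studied by Bandi, Fregoli and Kleinbock \cite{BFK}. They call a probability measure $\nu$ on $X$ \textsl{$(M,\mc F)$-generic} if $A_t\varphi\to\mu(\varphi)$ holds $\nu$-almost everywhere for each $\varphi$ in a class $\mc F$. Their main result \cite[Theorems 2.1 and 2.2]{BFK} derives genericity, with a rate, from exponential decay of multiple correlations. The purpose of this paper is to give a simpler proof of that result, in the stronger form of Theorem~\ref{thm:abstract} below, and of its applications. The first two applications are as follows.

\begin{theorem}[{\cite[Theorem 1.3]{BFK}}]\label{thm:haar}
Let $G$ be a connected semisimple Lie group with finite center, all of whose simple factors have real rank at least $2$. Let $\Gamma$ be an irreducible lattice and $\mu$ the invariant probability measure on $X=G/\Gamma$. Let the Lie algebra $\mf a\cong\R^d$ of a maximal $\R$-split torus act by $a.x=\exp(a)x$. If $M\subset\mf a$ is a compact $\mathscr C^1$ submanifold of dimension $k\ge1$, $\varphi\in\mathscr C_c^\infty(X)$ and $\delta>0$, then $\mu$-a.e.\ $x$ satisfies
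\begin{equation}\label{eq:rate}
|A_t\varphi(x)-\mu(\varphi)|\le t^{-k/2+\delta}\quad\text{for all sufficiently large real }t.
\end{equation}
\end{theorem}

Irreducibility is left implicit in \cite{BFK}. It cannot be omitted: on a product of two homogeneous spaces, $M$ may act trivially on one factor.

Next take $G=\SL_{m+n}(\R)$ with $m+n\ge3$, let $\mf a$ be the space of traceless diagonal matrices, and put
\begin{gather*}
U_{m,n}:=\left\{u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}:Y\in\R^{m\times n}\right\},\\
E:=\{a\in\mf a: a_i>0\text{ for }i\le m,\ a_i<0\text{ for }i>m\}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.4]{BFK}}]\label{thm:orbit}
Let $\Gamma$ be a lattice in $G=\SL_{m+n}(\R)$ and let $\nu$ be the invariant probability measure on a compact $U_{m,n}$-orbit in $X=G/\Gamma$. If $M\subset E$ is a compact $\mathscr C^1$ submanifold of dimension $k\ge1$, $\varphi\in\mathscr C_c^\infty(X)$ and $\delta>0$, then \eqref{eq:rate} holds for $\nu$-a.e.\ $x$.
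\end{theorem}

\subsection{Multiplicatively Dirichlet matrices}

Write $Y_1,\dots,Y_m$ for the rows of $Y\in\R^{m\times n}$, and set $\Pi_+(\bs q):=\prod_{j=1}^n\max\{1,|q_j|\}$. For a positive function $\psi$ and $T>1$, let $\mc S^\times_{m,n}(\psi,T)$ be the set of those $Y$ for which the system
\begin{equation}\label{eq:system}
\prod_{i=1}^m|Y_i\bs q-p_i|<\psi(T),\qquad \Pi_+(\bs q)<T
\end{equation}
is solvable in $\bs p\in\Z^m$ and $\bs q\in\Z^n\setminus\{\bs0\}$. Let $\UA^\times_{m,n}(\psi)$ consist of the matrices that lie in $\mc S^\times_{m,n}(\psi,T)$ for all large $T$. The third application locates the threshold at which this set becomes null.

\begin{theorem}[{\cite[Theorem 1.9]{BFK}}]\label{thm:dioph}
Suppose that $m+n\ge3$, and for $\lambda>0$ put $\psi_{1,\lambda}(T):=T^{-1}(\log T)^{-\lambda}$. Then $\UA^\times_{m,n}(\psi_{1,\lambda})$ has full Lebesgue measure if $\lambda<m+n-2$, and is null if $\lambda>m+n-2$.
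\end{theorem}

In particular, for every $c>0$ almost every $Y$ lies in $\UA^\times_{m,n}(\psi)$ with $\psi(T)=c/T$, which is \cite[Theorem 1.8]{BFK}. For pairs of real numbers the exceptional set is now known to be non-empty \cite{Sch26}; see \cite{NWY26,Shu26} for its size.

\subsection{The method and earlier work}

All of these theorems rest on a bound for high moments of $A_t\varphi$. In \cite{BFK}, the only proof known to us, the $h$-th moment is expanded as an integral over $M^h$. That domain is decomposed according to set partitions and a hierarchy of scales, by a lemma of Bj\"orklund and Gorodnik \cite{BG20}, and $h$-fold decorrelation is applied on each part. On homogeneous spaces this requires the theorems on correlations of all orders from \cite{BEG20} and \cite{BG23}.

We replace all of this by one observation. Cut a cube into smaller cubes, and single out the one on which the integral of $\varphi$ is largest in absolute value. It has boundedly many neighbors. The integral over any other cube is at most the geometric mean of itself and the largest one, and these two are almost independent. So the $2p$-th moment is controlled by the square of the $p$-th moment, and only two cubes ever need to be decorrelated at once.

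\begin{rmk} The following ideas are borrowed.
\begin{itemize}
\item[(i)] Bounding moments of weakly dependent sums by induction on the block length is a method of Doob \cite[Chapter V]{Doob} and Ibragimov \cite{Ibr62}. The alternative ``one large piece or two independent ones'' underlies Hoffmann-J{\o}rgensen's inequality \cite{HJ74} and the multiscale analysis of \cite{vDK89}.
\item[(ii)] We follow \cite{BFK} in passing from moments to almost sure bounds, in applying the moment bound to shrinking cusp neighborhoods, and in the volume count for the null half of Theorem~\ref{thm:dioph}.
\end{itemize}
For averages along one-parameter diagonal flows, almost sure rates were already derived from two-point estimates, by other arguments, in \cite{KSW17} and \cite{KMor26}.
\end{rmk}

\subsection{Outline of the paper}

Section~\ref{sec:abstract} states the abstract theorem and deduces Theorems~\ref{thm:haar} and~\ref{thm:orbit}. Section~\ref{sec:proof} proves the abstract theorem and quotes nothing. Theorem~\ref{thm:dioph} is proved in Section~\ref{sec:dioph}. The applications use three standard facts: decay of matrix coefficients (Theorem~\ref{thm:mixing}), equidistribution of a single translate (Theorem~\ref{thm:equi}), and the volume of the cusp \eqref{eq:cusp}. The first two are the starting points of the inductions in \cite{BEG20} and \cite{BG23}.

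\section{An Abstract Theorem and the Deduction of Theorems \ref{thm:haar} and \ref{thm:orbit}}
\label{sec:abstract}

\subsection{The two-point theorem}

Write $\|\cdot\|$ for the supremum norm on $\R^d$ and $(\phi\circ a)(x):=\phi(a.x)$. Fix $1\le k\le d$. We regard $\vol_k$ as $k$-dimensional Hausdorff measure and abbreviate $\dd\vol_k(a)$ to $\dd a$. There are three hypotheses, involving constants $c,\rho,\sigma>0$.

First, $\mc F$ is an $\R^d$-invariant algebra of bounded measurable real functions on $X$ which contains the constants. It carries a norm $S$ such that
\begin{equation}\label{eq:norm}
S(\phi\circ a)\le c\,e^{\rho\|a\|}S(\phi)\qquad\text{and}\qquad S(\phi_1\phi_2)\le c\,S(\phi_1)S(\phi_2).
\end{equation}
Second, $M\subset\R^d$ is a bounded Borel set with
\begin{equation}\label{eq:growth}
\vol_k(M\cap Q)\le c\,r^k\quad\text{for every $r>0$ and every cube $Q$ of side $r$}.
\end{equation}
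This property passes to Borel subsets and to dilates, with the same $c$. A compact $k$-dimensional $\mathscr C^1$ submanifold has it, since it is covered by finitely many Lipschitz graphs. Third, $\nu$ is a probability measure on $X$ such that
\begin{equation}\label{eq:two}
\big|\nu\big((\phi_1\circ a)(\phi_2\circ b)\big)-\mu(\phi_1)\mu(\phi_2)\big|\le c\,S(\phi_1)S(\phi_2)\,e^{-\sigma\|a-b\|}
\end{equation}
for all $\phi_1,\phi_2\in\mc F$, all $t\ge1$ and all $a,b\in tM$. For $\varphi\in\mc F$ put
$$Z_t(x):=\int_{tM}\varphi(a.x)\,\dd a.$$

\begin{theorem}\label{thm:abstract}
Assume \eqref{eq:norm}--\eqref{eq:two}. Let $\varphi\in\mc F$ satisfy $\mu(\varphi)=0$, and let $\delta>0$.
\begin{itemize}
\item[\rm(a)] Let $(t_i)$ be a sequence with $t_i\ge i^\alpha$ for some $\alpha>0$ and all large $i$. Then for $\nu$-a.e.\ $x$ one has $|Z_{t_i}(x)|\le t_i^{k/2+\delta}$ for all $i\ge i_0(x)$.
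\item[\rm(b)] Suppose that $a\mapsto\varphi(a.x)$ is Lipschitz, uniformly in $x$. Then for $\nu$-a.e.\ $x$ one has $|Z_t(x)|\le t^{k/2+\delta}$ for all real $t\ge t_0(x)$.
\end{itemize}
\end{theorem}

For a general $\varphi\in\mc F$ one applies the theorem to $\varphi-\mu(\varphi)$. Constant factors, such as $\vol_k(M)$, are immaterial because $\delta$ is arbitrary.

\begin{rmk}
Theorem~\ref{thm:abstract} contains \cite[Theorems 2.1 and 2.2]{BFK} for every $h\ge2$. Those theorems assume \eqref{eq:norm}, \eqref{eq:two}, and the analogues of \eqref{eq:two} for up to $h$ functions. The first bounds $|A_t\varphi-\mu(\varphi)|$ by $t^{-k/2+1/h+\delta}$ along a sequence whose gaps are bounded below, from an index on which depends on the point (see \cite[Lemma 3.5]{BFK}). Such sequences are covered by (a). The second gives the exponent $(-kh/2+\delta h+1)/(h+1)$ for real $t$, under Lipschitz assumptions which imply the one in (b). Both exponents exceed $-k/2$.
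\end{rmk}

\subsection{Proof of Theorem \ref{thm:haar} assuming Theorem \ref{thm:abstract}}

Let $\mc F:=\R+\mathscr C_c^\infty(X)$. Fix a basis $(W_i)$ of the Lie algebra of $G$, acting by $W\phi(x)=\frac{\dd}{\dd s}\phi(\exp(sW)x)|_{s=0}$, and let $S$ be the $\mathscr C^\ell$ norm
$$S(\phi):=\max_{0\le r\le\ell}\ \max_{i_1,\dots,i_r}\ \sup_X|W_{i_1}\cdots W_{i_r}\phi|,$$
where $\ell\ge1$ is large. The chain rule and the Leibniz rule give \eqref{eq:norm}. Each $\phi\in\mc F$ has bounded first derivatives, so it satisfies the Lipschitz condition in Theorem~\ref{thm:abstract}(b). We recall the exponential decay of matrix coefficients.

\begin{theorem}[{\cite[\S2.4]{KM96}, \cite[\S3]{KM99}}]\label{thm:mixing}
In the setting of Theorem~\ref{thm:haar}, for large $\ell$ there is $\sigma>0$ such that
$$\big|\mu\big(\phi_1\cdot(\phi_2\circ a)\big)-\mu(\phi_1)\mu(\phi_2)\big|\ll S(\phi_1)S(\phi_2)\,e^{-\sigma\|a\|}\qquad(\phi_1,\phi_2\in\mc F,\ a\in\mf a).$$
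\end{theorem}

The references use $\operatorname L^2$ Sobolev norms, which are $O(S)$. The spectral gap that they require for each simple factor follows from property (T) and irreducibility.

\begin{proof}[Proof of Theorem \ref{thm:haar}]
Since $\mu$ is invariant, Theorem~\ref{thm:mixing} is \eqref{eq:two} with $\nu=\mu$. Now apply Theorem~\ref{thm:abstract}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit} assuming Theorem \ref{thm:abstract}}

Keep $\mc F$ and $S$ as above, and write $\lfloor a\rfloor:=\min_i|a_i|$ for $a\in E$.

\begin{theorem}[\cite{KM12,Shi21}]\label{thm:equi}
In the setting of Theorem~\ref{thm:orbit}, for large $\ell$ there is $\sigma>0$ such that
$$|\nu(\phi\circ a)-\mu(\phi)|\ll S(\phi)\,e^{-\sigma\lfloor a\rfloor}\qquad(\phi\in\mc F,\ a\in E).$$
\end{theorem}

This is due to Kleinbock and Margulis for $\Gamma=\SL_{m+n}(\Z)$ and to Shi in general. It is recorded in this form as the input (EQ1) in \cite[\S\S2--3]{BG23}. We use the same $\ell$ and $\sigma$ in Theorems~\ref{thm:mixing} and~\ref{thm:equi}. A routine combination of the two gives \eqref{eq:two} on small sets.

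\begin{lem}\label{lem:small}
If $M\subset E$ and $(\rho+\sigma)\diam M\le\sigma\inf_{a\in M}\lfloor a\rfloor$, then $\nu$ satisfies \eqref{eq:two}.
\end{lem}

\begin{proof}
Let $a,b\in tM$. Apply Theorem~\ref{thm:equi} to $\phi=\phi_1\cdot(\phi_2\circ(b-a))$, and then Theorem~\ref{thm:mixing} to $\mu(\phi)$. By \eqref{eq:norm}, the left side of \eqref{eq:two} is
$$\ll S(\phi_1)S(\phi_2)\big(e^{\rho\|a-b\|-\sigma\lfloor a\rfloor}+e^{-\sigma\|a-b\|}\big).$$
By hypothesis $(\rho+\sigma)\|a-b\|\le\sigma\lfloor a\rfloor$, so the first exponential is at most the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
By compactness, $M$ is a finite disjoint union of Borel sets as in Lemma~\ref{lem:small}. Apply Theorem~\ref{thm:abstract}(b) to each of them and add the results.
\end{proof}

\section{Proof of Theorem \ref{thm:abstract}}
\label{sec:proof}

The theorem follows from the next moment bound. For this purpose the trivial estimate $V\ll t^k$ suffices; the precise form of $V$ is used in Section~\ref{sec:dioph}.

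\begin{lem}\label{lem:moment}
Assume \eqref{eq:norm}--\eqref{eq:two}, and let $h\ge2$ be a power of $2$. Let $t\ge1$, and let $\varphi\in\mc F$ satisfy $\mu(\varphi)=0$, $\sup|\varphi|\le1$ and $S(\varphi)\le1$. Then
$$\nu(Z_t^h)\ll t\,V^{h/2},\qquad\text{where}\quad V:=1+\int_{tM}\nu(\varphi^2\circ a)\,\dd a.$$
The implied constant, like all those in the proof, is independent of $t$ and $\varphi$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:moment}}

Put $J:=dh\log_2h$ and $K:=\lceil t^{1/J}\rceil$, so that $t\le K^J\le2^Jt$. The volume $v:=\vol_k(tM)$ is $O(K^{Jk})$, and therefore
\begin{equation}\label{eq:negligible}
v^pe^{-\sigma K}\ll1\qquad(1\le p\le h).
\end{equation}
For $1\le j\le J$, let $\mc Q_j$ be the set of cubes $K^j(z+[0,1)^d)$, $z\in\Z^d$, that meet $tM$. Define
$$v_Q:=\vol_k(Q\cap tM),\qquad Z_Q:=\int_{Q\cap tM}\varphi\circ a\,\dd a,\qquad \Sigma_p(j):=\sum_{Q\in\mc Q_j}\nu(Z_Q^p).$$
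We show by induction on $p=2,4,8,\dots,h$ that
\begin{equation}\label{eq:claim}
\Sigma_p(j)\ll B_p:=K^{dp\log_2p}\,V^{p/2}\qquad(1\le j\le J).
\end{equation}
This is enough: $K^J\ge t$ gives $\#\mc Q_J\ll1$, and so $\nu(Z_t^h)\ll\Sigma_h(J)\ll K^JV^{h/2}\ll tV^{h/2}$.

\medskip\noindent
\emph{Step 1: the case $p=2$.} We have
$$\Sigma_2(j)\le\int_{tM}\int_{tM}\big|\nu\big((\varphi\circ a)(\varphi\circ b)\big)\big|\,\dd a\,\dd b.$$
The pairs with $\|a-b\|>K$ contribute $O(1)$, by \eqref{eq:two} and \eqref{eq:negligible}. For the other pairs, bound the integrand by $\nu(\varphi^2\circ a)+\nu(\varphi^2\circ b)$. By \eqref{eq:growth} they contribute $O(K^kV)$. Hence $\Sigma_2(j)\ll B_2$.

\medskip\noindent
\emph{Step 2: two distant cubes.} From now on assume \eqref{eq:claim} for some $p\le h/2$. Put $R:=1+h\rho/\sigma$. Call $Q,Q'\in\mc Q_j$ \textsl{distant} if the distance between them is at least $RK^j$. We claim that
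\begin{equation}\label{eq:distant}
\sum_{\substack{Q,Q'\in\mc Q_j\\ \text{distant}}}\nu(Z_Q^pZ_{Q'}^p)\ll B_p^2.
\end{equation}
Fix a distant pair and points $b\in Q\cap tM$, $b'\in Q'\cap tM$. For $a_1,\dots,a_p\in Q$, condition \eqref{eq:norm} gives
$$\prod_{i=1}^p\varphi\circ a_i=\Phi\circ b,\qquad\text{where}\quad\Phi:=\prod_{i=1}^p\varphi\circ(a_i-b)\in\mc F,\quad S(\Phi)\ll e^{p\rho K^j}.$$
Define $\Phi'$ in the same way from $b'$ and $a_1',\dots,a_p'\in Q'$. Apply \eqref{eq:two} at the points $b,b'$, once to the pair $(\Phi,\Phi')$ and once to the pair $(\Phi,1)$. In both cases the error is $\ll e^{(2p\rho-\sigma R)K^j}\le e^{-\sigma K}$. Integrate over all $a_i\in Q\cap tM$ and $a_i'\in Q'\cap tM$. Since $\mu(\Phi)=\mu(\Phi\circ b)$, and likewise for $\Phi'$, we obtain
\begin{align*}
\nu(Z_Q^pZ_{Q'}^p)&=\mu(Z_Q^p)\,\mu(Z_{Q'}^p)+O\big(v_Q^pv_{Q'}^pe^{-\sigma K}\big),\\
0\le\mu(Z_Q^p)&=\nu(Z_Q^p)+O\big(v_Q^pe^{-\sigma K}\big).
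\end{align*}
By symmetry the second line also holds for $Q'$. Substitute it into the first line and sum over distant pairs. As $\sum_Qv_Q^p\le v^p$, estimate \eqref{eq:negligible} shows that the sum is at most $(\Sigma_p(j)+O(1))^2+O(1)$. Since $B_p\ge1$, this proves \eqref{eq:distant}.

\medskip\noindent
\emph{Step 3: doubling the exponent.} Let $P\in\mc Q_{j+1}$. Then $Z_P$ is the sum of $Z_Q$ over the at most $K^d$ cubes $Q\in\mc Q_j$ contained in $P$. Fix $x\in X$, and among these cubes choose $Q_*$ with $|Z_{Q_*}(x)|$ maximal. At most $(2R+3)^d\ll1$ of them are not distant from $Q_*$, and for those we use $|Z_Q(x)|\le|Z_{Q_*}(x)|$. For all the others we use
$$|Z_Q(x)|\le|Z_Q(x)Z_{Q_*}(x)|^{1/2}.$$
Raise the resulting bound for $|Z_P(x)|$ to the power $2p$. As $p$ is even, we find that everywhere on $X$
$$Z_P^{2p}\ll\sum_{Q\subset P}Z_Q^{2p}+K^{2dp}\sum_{\substack{Q,Q'\subset P\\ \text{distant}}}Z_Q^pZ_{Q'}^p.$$
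Now integrate against $\nu$ and sum over $P$. By \eqref{eq:distant} and the identity $K^{2dp}B_p^2=B_{2p}$,
\begin{equation}\label{eq:recursion}
\Sigma_{2p}(j+1)\ll\Sigma_{2p}(j)+B_{2p}.
\end{equation}
At the smallest scale, H\"older's inequality, the bound $\varphi^{2p}\le\varphi^2$ and \eqref{eq:growth} give
$$\Sigma_{2p}(1)\le\sum_{Q\in\mc Q_1}v_Q^{2p-1}\int_{Q\cap tM}\nu(\varphi^2\circ a)\,\dd a\ll K^{2dp}V\le B_{2p}.$$
The number $J$ of scales depends only on $d$ and $h$. So iterating \eqref{eq:recursion} yields \eqref{eq:claim} for $2p$, and the induction is complete. \qed

\subsection{Completion of the proof of Theorem \ref{thm:abstract}}

Apply Lemma~\ref{lem:moment} to a small constant multiple of $\varphi$. Since $V\ll t^k$, Markov's inequality gives
$$\nu\big\{|Z_t|>t^{k/2+\delta}\big\}\ll_{h,\varphi}t^{1-h\delta}\qquad(t\ge1).$$
If $h$ is so large that $\alpha(h\delta-1)>1$, the right side is summable along $(t_i)$. Part (a) follows from the Borel--Cantelli Lemma.

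For (b), use (a) with $\delta/2$ in place of $\delta$ and with $t_i:=i^{1/(k+1)}$, so that $t_{i+1}-t_i\le t_i^{-k}$. The function $t\mapsto t^{-k}Z_t(x)=\int_M\varphi\big((ta).x\big)\,\dd a$ is Lipschitz, because $M$ is bounded. Hence for $\nu$-a.e.\ $x$, all large $i$ and all $t\in[t_i,t_{i+1}]$,
$$t^{-k}|Z_t(x)|\le t_i^{-k/2+\delta/2}+O(t_i^{-k})\le t^{-k/2+\delta}.$$
This proves (b). \qed

\section{Proof of Theorem \ref{thm:dioph}}
\label{sec:dioph}

Put $N:=m+n$ and $k:=N-2$. The sets in question are invariant under integer translations, so we work with $Y\in[0,1)^{mn}$. Let $G=\SL_N(\R)$, and let $X=G/\SL_N(\Z)$ be the space of unimodular lattices. The map
$$Y\mapsto x_Y:=u_Y\Z^N=\{(Y\bs q-\bs p,\bs q):\bs p\in\Z^m,\ \bs q\in\Z^n\}$$
sends Lebesgue measure to the invariant measure $\nu$ on a compact $U_{m,n}$-orbit. Let $\sys(x)$ be the least supremum norm of a non-zero vector of $x\in X$. By \cite[Proposition 7.1]{KM99},
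\begin{equation}\label{eq:cusp}
\mu\{\sys<\theta\}\gg\theta^N\qquad(0<\theta\le1).
\end{equation}

\subsection{Visits to the cusp}

The slice $\{a\in E:a_1+\dots+a_m=1\}$ is a non-empty open subset of a $k$-dimensional affine space. Fix a closed ball $M$ in this slice, small enough for Lemma~\ref{lem:small} to apply, and put $\beta:=\min_{a\in M}\lfloor a\rfloor>0$.

\begin{lem}\label{lem:visit}
Let $0<\kappa<k$. For $\nu$-a.e.\ $x$ and all large $t\in\N$ there is $a\in tM$ with $\sys(a.x)<\theta_t:=t^{-\kappa/N}$.
\end{lem}

\begin{proof}
Fix a probability density $\chi\in\mathscr C_c^\infty(G)$ supported on matrices whose operator norm, with respect to the supremum norm, is at most $2$. By \eqref{eq:cusp}, for each $t$ there is a compact set $\Omega\subset\{\sys<\theta_t/2\}$ of measure $\varepsilon\gg t^{-\kappa}$. Put
$$f(x):=\int_G\chi(g)\,1_\Omega(g^{-1}x)\,\dd g.$$
Then $f\in\mathscr C_c^\infty(X)$, $0\le f\le1$, $\mu(f)=\varepsilon$, and $f$ vanishes outside $\{\sys<\theta_t\}$. Derivatives of $f$ fall on the fixed function $\chi$, so $S(f)\ll1$. Thus Lemma~\ref{lem:moment} applies to $\varphi:=(f-\varepsilon)/C$, for a suitable $C\ge1$ independent of $t$.

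We have $\mu(\varphi^2)\le\mu(f^2)\le\varepsilon$, so Theorem~\ref{thm:equi} gives $\nu(\varphi^2\circ a)\le\varepsilon+O(e^{-\sigma\beta t})$ for $a\in tM$. Hence $V\ll1+\varepsilon t^k\ll\varepsilon t^k$. If $\sys(a.x)\ge\theta_t$ for all $a\in tM$, then $Z_t(x)=-\varepsilon t^k\vol_k(M)/C$. By Markov's inequality, the set of such $x$ has $\nu$-measure
$$\ll(\varepsilon t^k)^{-h}\,\nu(Z_t^h)\ll t\,(\varepsilon t^k)^{-h/2}\ll t^{1-(k-\kappa)h/2}.$$
For large $h$ this is summable over $t\in\N$, and the Borel--Cantelli Lemma applies.
\end{proof}

\subsection{Completion of the proof}

Suppose first that $\lambda<k$, and choose $\kappa\in(\lambda,k)$. By Lemma~\ref{lem:visit}, for almost every $Y$ and all large $t\in\N$ there are $a\in tM$ and a non-zero integer vector $(\bs p,\bs q)$ with
$$|Y_i\bs q-p_i|<\theta_te^{-a_i}\quad(1\le i\le m),\qquad|q_j|<\theta_te^{-a_{m+j}}\quad(1\le j\le n).$$
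Here $\bs q\ne\bs0$, since otherwise $\theta_te^{-a_i}\le1$ would force $\bs p=\bs0$. Also $\theta_te^{-a_{m+j}}\ge\theta_te^{\beta t}\ge1$ for large $t$. Taking products, we get
$$\Pi_+(\bs q)\le\theta_t^ne^t=:T_t,\qquad\prod_{i=1}^m|Y_i\bs q-p_i|<\theta_t^me^{-t}=\frac{t^{-\kappa}}{T_t}.$$
Note that $T_t\to\infty$. Given a large real $T$, let $t$ be the largest integer with $T_t<T$. Then $T\le T_{t+1}\le eT_t\le e^{t+1}$. In particular $t$ is large, and
$$\frac{t^{-\kappa}}{T_t}\le\frac{e\,t^{-\kappa}}{T}\le\frac{(t+1)^{-\lambda}}{T}\le\psi_{1,\lambda}(T).$$
So $(\bs p,\bs q)$ solves \eqref{eq:system}, and $Y\in\UA^\times_{m,n}(\psi_{1,\lambda})$.

\medskip

Now suppose that $\lambda>k$, and let $T$ be large. For fixed $\bs q\ne\bs0$, the $m$ numbers $2\dist(Y_i\bs q,\Z)$ are independent and uniformly distributed in $[0,1]$. Their product is less than $u\in(0,1)$ with probability $u\sum_{i=0}^{m-1}\log^i(1/u)/i!$. Hence the set of $Y$ for which this $\bs q$ solves \eqref{eq:system} has measure $O\big(T^{-1}(\log T)^{m-1-\lambda}\big)$.

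Given $q_2,\dots,q_n\in(-T,T)$, at most $3T/\prod_{j\ge2}\max\{1,|q_j|\}$ values of $q_1$ satisfy $\Pi_+(\bs q)<T$. So there are $O\big(T(\log T)^{n-1}\big)$ vectors $\bs q$ to consider, and
$$\Leb\big(\mc S^\times_{m,n}(\psi_{1,\lambda},T)\cap[0,1)^{mn}\big)\ll(\log T)^{k-\lambda}\to0\quad\text{as }T\to\infty.$$
Therefore $\bigcap_{T\ge T_0}\mc S^\times_{m,n}(\psi_{1,\lambda},T)$ is null for each integer $T_0\ge2$. The union of these sets is $\UA^\times_{m,n}(\psi_{1,\lambda})$. \qed

\end{document}
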